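# Exact and Time-Optimal Quantum Algorithms via Hamiltonian Inverse Engineering

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper we inverse engineer time-independent Hamiltonians that solve the Deutsch and Grover problems with certainty and in minimal time, when the unknown function enters only through an oracle coupling. We first show that, for every oracle problem and every error including zero, finite-dimensional time-independent Hamiltonians come arbitrarily close to the best time-dependent running time. We then find this time, in units of one query, for three problems on $N$ items. The $N$-bit Deutsch problem takes $N/\pi+\Theta(N^{1/3})$. Search with no promise on the marked set takes $(0.256\ldots+o(1))N$. Finding all marked items takes $(0.391\ldots)N+O(\sqrt N)$. The first and third results settle the asymptotics of two problems left open by Mochon in 2007.

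*Keywords:* Hamiltonian oracle, exact quantum algorithms, Deutsch, Grover, inverse engineering.

## 1. Introduction

A quantum device has to finish its task before it loses coherence, and every control field that must be modulated is a further source of error. It is therefore natural to ask how fast a computation can run, and whether the best speed requires time-dependent control.

Inverse engineering approaches such questions by prescribing the evolution and solving for the Hamiltonian. Santos [1] used it to obtain time-independent Hamiltonians for the algorithms of Deutsch [2] and Grover [3]. The first treats two bits, and the second finds one marked item with probability $1-\epsilon^2$. However, the Deutsch Hamiltonian there depends on $(-1)^{f(0)}-(-1)^{f(1)}$, and the Grover Hamiltonian is written in a basis containing the marked state. Setting these fields requires knowledge of the answer.

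The Hamiltonian oracle model of Farhi and Gutmann [4] removes this difficulty, because the input enters only through a fixed coupling. With bounded error it agrees with the discrete query model up to constant factors [5, 6]. Less is known at zero error. Mochon [7] found the optimal time for search with exactly one marked item. He also studied parity and oracle interrogation (learning all $N$ bits), and solved them for $N=2$. For large $N$ he proved the lower bound $N/(\pi e)\approx0.117N$, while repeating his two-bit protocol gives about $0.45N$. Adversary arguments [8–10] also give linear lower bounds for parity. To our knowledge, the optimal constants have remained open.

As for time dependence, an ideal infinite-dimensional clock removes it exactly [11, 12]. The finite clocks of Refs. [13–15] remove it approximately, which is not enough for an exact algorithm.

In this paper we inverse engineer the overlaps between the states belonging to different inputs. We show that time dependence can be removed in finite dimension with no added error. We then obtain the following zero-error times, each with a matching lower bound valid for arbitrary time-dependent control.

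| Problem | Discrete queries [16, 17] | Hamiltonian time, in queries |
|---|---|---|
| $N$-bit Deutsch (parity) | $\lceil N/2\rceil$ | $N/\pi+\Theta(N^{1/3})$ |
| Search, any marked set | $N$ | $2c_SN/\pi+o(N)$ |
| Finding all marked items | $N$ | $2c_AN/\pi+O(\sqrt N)$ |

The constants are

$$c_S=\max_{\beta>0}\frac{\ln\cosh\beta}{\sinh\beta}=0.402\ldots,\qquad c_A=\max_{\beta>0}\frac{\beta+\ln\cosh\beta}{2\sinh\beta}=0.614\ldots\tag{1}$$

For comparison, reading the bits one at a time with the same Hamiltonian oracle costs $N/2$.

## 2. Hamiltonian inverse engineering with an oracle

Let $f:\{1,\dots,N\}\to\{0,1\}$ be unknown. We consider an $N$-level register, a qubit and a finite-dimensional auxiliary system, with Hamiltonian ($\hbar=1$)

$$H(t)=H_f+D(t),\qquad H_f=\sum_j(-1)^{f(j)}|j\rangle\langle j|\otimes\sigma_z .\tag{2}$$

Up to normalization and an $f$-independent term, $H_f$ is the oracle used for parity and interrogation in Ref. [7]. In time $\pi/2$ it generates the phase oracle of Ref. [1], up to a fixed gate. All times below must therefore be multiplied by $2/\pi$ to count queries.

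A *protocol* consists of an initial state, a piecewise continuous driver $D(t)$ on $[0,T]$ and a final measurement, all independent of $f$. A *problem* assigns to each $f$ a nonempty set of correct answers. Promise problems are included by accepting every answer when the promise fails. The *optimal time* is the infimum of the durations of protocols with the required worst-case error.

We follow the Gram matrix description of Refs. [7, 18]. The matrix $G_{ff'}=\langle\psi_{f'}|\psi_f\rangle$ acts on $N$ fictitious qubits that hold the values $f(j)$, and it starts at the all-ones matrix $E$. Let $Z_j$ be $\sigma_z$ on the $j$th of these qubits. Let $G_{j\pm}$ be the Gram matrix of the components with register $j$ and $\sigma_z=\pm1$. The driver cancels from the equation of motion, which reads

$$\dot G=-i\sum_j[Z_j,G_{j+}-G_{j-}],\qquad G=\sum_j(G_{j+}+G_{j-}).\tag{3}$$

The possible final measurements correspond to the decompositions $G=\sum_zG^z$ with $G^z\succeq0$, the answer $z$ having probability $(G^z)_{ff}$ [18]. Hence the Gram matrices that solve a problem with a given error form a convex set containing the identity $I$.

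Let $\mathcal G(T)$ be the closure of the set of Gram matrices reached in time $T$. Inserting an $f$-independent unitary costs nothing in $\mathcal G(T)$, since it is a limit of short pulses. By running two protocols in succession on separate registers, we see that the entrywise product of elements of $\mathcal G(T)$ and $\mathcal G(T')$ lies in $\mathcal G(T+T')$.

Now we invert Eq. (3). We call a continuous $G(\tau)$ a *path of rate $v>0$* if there are piecewise $C^1$ matrices $G_{j\pm}(\tau)\succeq0$ such that

$$\dot G=-i\sum_j[Z_j,G_{j+}-G_{j-}],\qquad \sum_j(G_{j+}+G_{j-})\preceq vG.\tag{4}$$

Mixtures of paths of rate $v$ are again paths of rate $v$.

To find a driver for a path with unit diagonal, rescale time so that $v=1$. Add half of the slack in Eq. (4) to each of $G_{1\pm}$, which gives Eq. (3). Then replace $G$ by $(1-\eta)G+\eta I$ and $G_{j\pm}$ by $(1-\eta)G_{j\pm}+\eta I/2N$. This preserves Eq. (3) and makes all the matrices positive definite. The states

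$$|\psi_f\rangle=\sum_{j,\pm}\sum_{f'}(G_{j\pm}^{1/2})_{ff'}\,|j,\pm,f'\rangle$$

are then linearly independent, piecewise $C^1$, and have the prescribed overlaps.

Let $\Psi$ and $\Phi$ have columns $|\psi_f\rangle$ and $i|\dot\psi_f\rangle-H_f|\psi_f\rangle$, and put $\Psi^+=(\Psi^\dagger\Psi)^{-1}\Psi^\dagger$. Equation (3) says that $\Psi^\dagger\Phi$ is Hermitian. Therefore

$$D=\Phi\Psi^++(\Phi\Psi^+)^\dagger-(\Psi^+)^\dagger\Psi^\dagger\Phi\Psi^+\tag{5}$$

is Hermitian and satisfies $D\Psi=\Phi$, which is the Schrödinger equation for all $f$ at once. This formula replaces the relation $H=i\dot UU^\dagger$ used in Ref. [1].

Families of states with equal (or close) Gram matrices are equal (or close) up to a unitary on a large enough space. So we can join the pieces of the path and attach them to an earlier protocol. Letting $\eta\to0$, we conclude that along a path of rate $v$,

$$G(0)\in\mathcal G(T)\quad\Longrightarrow\quad G(\tau)\in\mathcal G(T+v\tau).\tag{6}$$

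### 2.1. A speed limit

We will use a continuous-time form of Špalek's multiplicative adversary method [19]. For a real positive definite $2\times2$ matrix $\gamma$, define

$$R(\gamma)=\frac{2|\gamma_{01}|}{\sqrt{\det\gamma}}=2\sinh\beta,\qquad\text{where }\tanh\beta=\frac{|\gamma_{01}|}{\sqrt{\gamma_{00}\gamma_{11}}}.\tag{7}$$

Since $i[\sigma_z,\gamma]=-2\gamma_{01}\sigma_y$, the matrices $R\gamma\pm i[\sigma_z,\gamma]$ have zero determinant and nonnegative trace. Thus $\Gamma=\gamma^{\otimes N}$ obeys $\pm i[Z_j,\Gamma]\preceq R\Gamma$. Equation (3) gives $\frac{d}{dt}\mathrm{Tr}\,\Gamma G\le R\,\mathrm{Tr}\,\Gamma G$, so every protocol satisfies

$$\mathrm{Tr}\,\gamma^{\otimes N}G(t)\le e^{R(\gamma)t}\,(\gamma_{00}+2\gamma_{01}+\gamma_{11})^N.\tag{8}$$

### 2.2. Symmetric paths

As observed by Mochon [7], symmetry reduces parity and interrogation to the motion of populations on a ladder. For $S\subseteq\{1,\dots,N\}$, let $\chi_S$ be the vector with entries $\chi_S(f)=(-1)^{\sum_{j\in S}f(j)}$. For a probability distribution $p$ on the levels $0,\dots,N$, put

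$$G[p]=\sum_Sp_{|S|}\binom N{|S|}^{-1}\chi_S\chi_S^\dagger .\tag{9}$$

Level $0$ gives $E$, and the binomial distribution $\mathrm{Bin}(N,1/2)$ gives $I$. Suppose that piecewise $C^1$ functions $J_k$ and $B_k,C_k\ge0$ satisfy

$$\dot p_k=J_{k-1}-J_k,\qquad J_k^2\le4B_kC_{k+1},\qquad B_k+C_k\le vp_k,\tag{10}$$

with $J_{-1}=J_N=0$. Writing $k=|S|$ and $S'=S\cup\{j\}$, we choose

$$G_{j\pm}=\sum_{S\not\ni j}\frac{B_k\chi_S\chi_S^\dagger+C_{k+1}\chi_{S'}\chi_{S'}^\dagger\pm\frac i2J_k(\chi_S\chi_{S'}^\dagger-\chi_{S'}\chi_S^\dagger)}{2(N-k)\binom Nk}\succeq0 .$$

The operator $Z_j$ exchanges $\chi_S$ and $\chi_{S'}$, and $(N-k)\binom Nk=(k+1)\binom N{k+1}$. Substitution then gives Eq. (4), so $G[p]$ is a path of rate $v$.

We need two special cases. First, populations $m\cos^2\theta$ and $m\sin^2\theta$ on levels $k$ and $k+1$ can be *rotated* with $|\dot\theta|=1$ at rate $1$, by taking them as $B_k$ and $C_{k+1}$. Second, the choice $B_k=C_k=vp_k/2$ shows that rate $v$ suffices whenever

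$$|J_k|\le v\sqrt{p_kp_{k+1}}.\tag{11}$$

### 2.3. Time-independent Hamiltonians without added error

Let $\mathcal S(T)$ be the set of Gram matrices reached *exactly* at time $T>0$ by time-independent drivers. It is convex, because we can take direct sums of drivers and superpose their initial states.

First we show that $\mathcal S(T)$ is dense in $\mathcal G(T)$, by truncating Howland's clock [11]. After an approximation in $L^1$, we may assume that $D(t)$ is a trigonometric polynomial of period $T$. Add a clock coordinate $s$ on a circle of length $T$, and use the constant driver $-i\partial_s+D(s)$. For an initial clock state $\phi$, the final Gram matrix is $\int|\phi(s)|^2G^{(s)}ds$, where $G^{(s)}$ is produced by the shifted driver $D(t+s)$. This approaches $G^{(0)}$ when $\phi$ is a trigonometric polynomial concentrated near $0$.

Now keep only the clock's Fourier modes $|m|\le M$. The Dyson series in the bounded operator $H_f+D(s)$ is unchanged up to an order that diverges with $M$, and its tail is bounded uniformly in $M$. The truncated evolution therefore converges, which proves density.

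A convex set contains the interior of its closure (Ref. [20], Theorem 6.3). Hence $\mathcal S(T)$ contains the interior of $\mathcal G(T)$, taken among Hermitian matrices with unit diagonal. It remains to move any solution into this interior without spoiling it.

Fix $N$ and a small $\alpha>0$. Coupling a fresh qubit in the state $|+\rangle$ to each item for time $\alpha$ produces

$$\begin{pmatrix}1&\cos2\alpha\\ \cos2\alpha&1\end{pmatrix}^{\otimes N}=G[\mathrm{Bin}(N,\mu)]\in\mathcal G(N\alpha),\qquad \mu=\sin^2\alpha .\tag{12}$$

For $k=N-1,\dots,1$ in turn, rotate population from level $k$ to level $k-1$ until $p_k=\binom Nk\mu^N$. Before this step, level $k$ holds $O(\mu^k)$, which is more than the target, and level $k-1$ holds $\Theta(\mu^{k-1})$. Each rotation thus takes time $O(\alpha)$. In total time $O(\alpha)$ we reach $(1-\delta)E+\delta I$, with $\delta=(2\mu)^N$.

Taking entrywise products, for any $G\in\mathcal G(T)$ and $\eta>0$ we find $\delta\in(0,1)$ such that

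$$G_\delta=(1-\delta)G+\delta I\in\mathcal G(T+\eta).\tag{13}$$

By convexity, $G_\delta$ solves any problem with no larger error than $G$.

Finally, let $V$ be Hermitian with zero diagonal. Assign each pair $f\ne f'$ to the first $j$ at which they differ, and set $(K_j)_{ff'}=iV_{ff'}/[(-1)^{f(j)}-(-1)^{f'(j)}]$. The $K_j$ are Hermitian and $V=-i\sum_j[Z_j,K_j]$. With $G_{j\pm}=(\|K_j\|I\pm K_j)/2$, the path $G_\delta+\tau V$, $0\le\tau\le1$, has rate $\eta$ for all sufficiently small $V$, because $G_\delta\succeq\delta I$. So $G_\delta$ is interior to $\mathcal G(T+2\eta)$ and belongs to $\mathcal S(T+2\eta)$. We have proved the following.

**Result 1.** *If some $G\in\mathcal G(T)$ solves a problem with error at most $\epsilon\ge0$, then for every $T'>T$ a single evolution of duration $T'$ under a finite-dimensional time-independent Hamiltonian $H_f+D$ solves it with error at most $\epsilon$. In particular, time-independent and time-dependent drivers have the same optimal time.*

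From now on it is enough to construct paths.

## 3. Deutsch's problem with inverse engineering

The $N$-bit Deutsch problem is the following: *given $f$, decide with certainty whether $\sum_jf(j)$ is even or odd.* For $N=2$ this asks whether $f$ is constant or balanced [2]. For even $N$, repeating Deutsch's algorithm takes time $\pi N/4$, and this is optimal with discrete queries [16, 17].

Suppose that $p_k=p_{N-k}$ for all $k$. The terms $S$ and $S^c$ in Eq. (9) then cancel between inputs of opposite parity, so $G[p]$ solves the problem. Our task is to carry a symmetric packet to the middle of the ladder.

Take an integer $w$ with $4\le w\le N$, and let $\kappa=\pi/w$. Define $P(y)=\sin^4\kappa y$ on $[0,w]$ and $P=0$ elsewhere. Omitting a common normalization factor, we choose

$$p_k(\tau)=\int_k^{k+1}P(y-\tau)\,dy,\qquad J_k=P(k+1-\tau),\qquad 0\le\tau\le\frac{N+1-w}2 .\tag{14}$$

The final distribution is symmetric. The initial one is reached from level $0$ within time $\pi w/2$, by a mixture of sequences of rotations.

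To check Eq. (11), put $y=k+1-\tau\in(0,w)$ and $\sigma=\sin(2\kappa)/(2\kappa)$. The Cauchy–Schwarz inequality gives

$$\sqrt{p_kp_{k+1}}\ge\int_{y-1}^y\sqrt{P(x)P(x+1)}\,dx .$$

For $1\le y\le w-1$, this integral equals

$$\frac14\int_{y-1}^y\big[\cos\kappa-\cos\kappa(2x+1)\big]^2dx=\sigma P(y)+\frac{2+\cos2\kappa-3\sigma}8\ge\sigma P(y),$$

by the Cusa–Huygens inequality $3\sin u\le u(2+\cos u)$ for $0\le u\le\pi/2$. For $0<y<1$ we use $\sin u\ge\sigma u$ on $[0,2\kappa]$, and the integral is at least

$$\sigma^4\kappa^4\int_0^yx^2(x+1)^2dx=\sigma^4\kappa^4y^4\Big(\frac y5+\frac12+\frac1{3y}\Big)\ge\sigma^4P(y).$$

The case $y>w-1$ follows by reflection. So the path has rate $\sigma^{-4}=1+O(w^{-2})$, and the total time is $N/2+O(w+N/w^2)$. Choosing $w$ of order $N^{1/3}$ gives $N/2+O(N^{1/3})$.

Now we show that both terms are necessary. Consider any exact protocol of duration $T$, with $N\ge2$. Expand $|\psi_f\rangle=\sum_S\chi_S(f)|\hat\psi_S\rangle$ and define $p_k=\sum_{|S|=k}\|\hat\psi_S\|^2$. Initially $p_0=1$. At the end $p_k=p_{N-k}$, because $\|\hat\psi_S\|^2=4^{-N}\chi_S^\dagger G\chi_S$ and $G$ vanishes between opposite parities.

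Let $P_j=|j\rangle\langle j|$, and define

$$u_k=\bigoplus_{|S|=k,\ j\notin S}(-i\sigma_z)P_j\hat\psi_S,\qquad v_k=\bigoplus_{|S|=k,\ j\notin S}P_j\hat\psi_{S\cup\{j\}} .$$

Then $p_k=\|u_k\|^2+\|v_{k-1}\|^2$. The Schrödinger equation gives $\dot p_k=J_{k-1}-J_k$ with $J_k=2\,\mathrm{Re}\langle u_k,v_k\rangle$.

We write $y=k-t$, $m_k=k+\frac12-t$, $a_k=\|u_k-v_k\|$ and $b_k=\|u_k+v_k\|$, and use brackets for averages over $p(t)$. Differentiating, we get

$$\frac{d\langle y\rangle}{dt}=-\sum_ka_k^2,\tag{15}$$

$$\frac{d\langle y^3\rangle}{dt}=\sum_k\Big[-3m_k^2a_k^2+3m_k(\|u_k\|^2-\|v_k\|^2)+\frac{J_k}4-\frac34(\|u_k\|^2+\|v_k\|^2)\Big].\tag{16}$$

Since $\langle y\rangle=N/2-T$ at the end, Eq. (15) gives $T\ge N/2$. This is the usual additive adversary argument. The correction comes from the third moment, which becomes negative for a packet moving near full speed.

Put $\lambda=T^{1/3}\ge1$, and define $\delta$ by

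$$\delta\lambda=T-\frac N2=\int_0^T\sum_ka_k^2\,dt .$$

We want a constant lower bound on $\delta$, so we may assume $\delta\le1$.

Equation (8) with $\gamma=I-\sigma_x\tanh\beta$ reads $\langle e^{2\beta k}\rangle\le e^{2t\sinh\beta}$. Taking $2\beta=1/\lambda$ and using $\sinh\beta-\beta\le\beta^3/5$, we find $\langle e^{y/\lambda}\rangle\le e^{1/20}<2$ for $t\le T$. Hence $\langle\max(y,0)\rangle\le\lambda$. Together with $\langle y\rangle\ge-\lambda$, this gives $\langle|y|\rangle\le3\lambda$, and so

$$\sum_k|m_k|b_k^2\le2\langle|y|\rangle+1\le7\lambda .$$

In Eq. (16), the last two terms sum to at most $-1/2$, and $\big|\|u_k\|^2-\|v_k\|^2\big|\le a_kb_k$. We also have $xb-x^2\le x^{2/3}b^{4/3}$ for $x,b\ge0$. Applying this with $x=|m_k|a_k$, followed by Hölder's inequality, we obtain

$$\frac{d\langle y^3\rangle}{dt}\le-\frac12+3\Big(\sum_ka_k^2\Big)^{1/3}(7\lambda)^{2/3}.$$

We integrate and apply Hölder's inequality in time, so that at $t=T$

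$$\langle y^3\rangle\le\Big(-\frac12+11\,\delta^{1/3}\Big)\lambda^3.\tag{17}$$

On the other hand, $z=k-N/2=y+\delta\lambda$ is symmetrically distributed at $t=T$. Thus $\langle z^2\rangle\le2\lambda^2(\langle e^{z/\lambda}\rangle-1)\le9\lambda^2$, and

$$\langle y^3\rangle=-3\delta\lambda\langle z^2\rangle-\delta^3\lambda^3\ge-28\,\delta\lambda^3 .$$

Comparison with Eq. (17) gives $1/2\le39\,\delta^{1/3}$, that is, $T-N/2\ge78^{-3}\,T^{1/3}$.

**Result 2.** *The optimal zero-error time for the $N$-bit Deutsch problem is $N/2+\Theta(N^{1/3})$, with or without time-dependent control.*

## 4. Search problem with inverse engineering

We consider Grover's problem without any promise: *output an item $j$ with $f(j)=1$, or report that there is none, and never fail.* Allowing an error, or fixing the number of marked items, permits time $O(\sqrt N)$, and Result 1 applies to those cases too. In the present form, a discrete algorithm needs all $N$ queries [16].

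We start with the lower bound. The final state for $f=0$ must be orthogonal to all the others. Hence $G$ is block diagonal, and $\mathrm{Tr}\,\gamma^{\otimes N}G\ge\gamma_{00}^N$. In Eq. (8) take $\gamma_{00}=1$ and $\gamma_{11}=-\gamma_{01}=\tanh^2\beta$. We get $1\le e^{2T\sinh\beta}(\cosh\beta)^{-2N}$ for every $\beta>0$, so

$$T\ge c_SN.\tag{18}$$

To attain this bound, fix a small $\alpha>0$, put $c=\cos2\alpha$, and define

$$g_0=\begin{pmatrix}1&c\\c&1\end{pmatrix},\qquad g_1=\begin{pmatrix}1&0\\0&1-c^2\end{pmatrix},\qquad g_s=(1-s)g_0+sg_1 .\tag{19}$$

By Eq. (12), $g_0^{\otimes N}$ costs time $N\alpha$. We will drive it to $g_1^{\otimes N}+\sum_jO_j$, where $O_j\succeq0$ is supported on inputs with $f(j)=1$. This solves the problem: $O_j$ is assigned to the answer $j$, and each entry of the diagonal matrix $g_1^{\otimes N}$ is assigned to a correct answer for its input.

We change $L$ factors at a time, following the staggered schedule

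$$s_i(\tau)=\min\Big\{1,\max\Big\{0,\frac{\tau-i+1}L\Big\}\Big\},\qquad0\le\tau\le N+L-1,\tag{20}$$

and we average over all orderings of the items.

*Polynomial description.* For real symmetric $2\times2$ matrices $g$ and $\gamma$, write $g(\gamma)=\mathrm{Tr}\,g\gamma$. Let $\mathrm{Op}$ be the linear map sending a product of linear forms $h_1(\gamma)\cdots h_n(\gamma)$ to the permutation average of $h_1\otimes\cdots\otimes h_n$. This is the usual identification of homogeneous polynomials with symmetric tensors.

The real positive semidefinite matrices of unit trace form a disc, and any two interior points lie inside an inscribed triangle. So there is a basis $e_1,e_2,e_3\succeq0$ in which $g_0$ and $g_1$ have strictly positive coordinates. The map $\mathrm{Op}$ sends polynomials with nonnegative coefficients in the variables $e_a(\gamma)$ to positive semidefinite operators.

Consider one interval $\tau=m+t$, with $m$ an integer and $0\le t\le1$. Let $F(\gamma)$ be the product of those factors $g_{s_i}(\gamma)$ that change in this interval. Among the other factors, one of $g_0,g_1$ occurs at least $(N-L)/2$ times, and we call it $\ell$. We work on the triangle

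$$\Delta=\{\gamma:\ e_a(\gamma)\ge0\text{ for }a=1,2,3,\ \ \ell(\gamma)=1\}.$$

There $F>0$, and

$$\dot F=-(2c\gamma_{01}+c^2\gamma_{11})\,Q,\qquad Q=\frac1L\sum_{i\ \mathrm{changing}}\frac F{g_{s_i}(\gamma)}>0 .\tag{21}$$

*The speed of the schedule.* Suppose that $\gamma\succ0$ and $\dot F\ge0$, so that $\gamma_{01}<0$. With $r=\tanh\beta$ as in Eq. (7),

$$g_0(\gamma)-(1-r^2)g_1(\gamma)\ge\big(r\sqrt{\gamma_{00}}-c\sqrt{\gamma_{11}}\big)^2\ge0 .$$

Therefore $\ln[g_1(\gamma)/g_0(\gamma)]\le2\ln\cosh\beta\le c_SR(\gamma)$.

The function $\varphi(s)=\partial_s\ln g_s(\gamma)$ is nonnegative and nonincreasing. Since $g_0(\gamma)\ge2\sqrt{\det g_0\det\gamma}$, it satisfies $\varphi(0)\le v_0R(\gamma)$, where $v_0=c/(2\sqrt{1-c^2})$. The changing $s_i$ are spaced by $1/L$, so

$$\frac{\dot F}F=\frac1L\sum_{i\ \mathrm{changing}}\varphi(s_i)\le\int_0^1\varphi\,ds+\frac{\varphi(0)}L\le\Big(c_S+\frac{v_0}L\Big)R(\gamma).\tag{22}$$

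*The controls.* Fix $v>c_S+v_0/L$. For a real number $W$, define

$$K=\tfrac12(cQ-\gamma_{11}W),\qquad U=c^2Q+2\gamma_{01}W.$$

Whatever the value of $W$, Eq. (21) gives

$$\dot F+\gamma_{11}U=-4\gamma_{01}K.\tag{23}$$

At each $(\gamma,t)\in\Delta\times[0,1]$ we look for $W$ and a real symmetric matrix $A$ such that

$$U>0,\qquad A\pm K\sigma_y\succ0,\qquad \mathrm{Tr}\,A\gamma<vF.\tag{24}$$

The middle condition means $A\succ0$ and $\det A>K^2$. When $\gamma\succ0$, the choice $A\propto\gamma^{-1}$ meets the last two conditions provided that $2|K|\sqrt{\det\gamma}<vF$. There are three cases.

1. If $\gamma$ is not positive definite, take $W=0$. Give $A$ a large eigenvalue $\Lambda$ along an eigenvector of $\gamma$ with nonpositive eigenvalue, and the eigenvalue $(K^2+1)/\Lambda$ in the orthogonal direction.
2. If $\gamma\succ0$ and $\dot F<0$, take $W=cQ/\gamma_{11}$. Then $K=0$ and $U=-\dot F/\gamma_{11}>0$.
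3. If $\gamma\succ0$ and $\dot F\ge0$, the value $W=c^2Q/(2|\gamma_{01}|)$ gives $U=0$ and $2|K|\sqrt{\det\gamma}=\dot F/R(\gamma)<vF$, by Eq. (22). A slightly smaller $W$ gives $U>0$.

The conditions (24) are open, and they are convex in $(W,A)$. A partition of unity therefore gives a continuous solution on the compact set $\Delta\times[0,1]$. By the Weierstrass theorem there is a solution polynomial in $(\gamma,t)$. For fixed $L$, only finitely many pairs $(F,\ell)$ occur, so these polynomials can be chosen independently of $N$.

*From polynomials to operators.* We use Pólya's theorem [21] in its matrix form [22]: a Hermitian matrix polynomial that is positive definite on a simplex has positive definite coefficients once it is homogenized in barycentric coordinates to a sufficiently large degree $n$. Indeed, the coefficient with multi-index $\mathbf k$, divided by the multinomial coefficient, equals the value at $\mathbf k/n$ up to $O(1/n)$. This also shows that the required degree is uniform in $t$. A related positivity argument appears in entanglement catalysis [23].

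The barycentric coordinates of $\Delta$ are positive multiples of the $e_a(\gamma)$. We homogenize $U$, $A\pm K\sigma_y$ and $vF-\mathrm{Tr}\,A\gamma$ using all the available factors $\ell$, and then multiply by the remaining unchanged factors. For large $N$, the resulting forms have degrees $N-1$, $N-1$ and $N$, and positive semidefinite coefficients. We mark them with tildes.

For a matrix-valued form of degree $N-1$, let $\mathrm{Op}_j$ place its matrix coefficients on qubit $j$ and apply $\mathrm{Op}$ on the other qubits. Define

$$G_{j\pm}=\frac{\mathrm{Op}_j(\tilde A\pm\tilde K\sigma_y)}{2N},\qquad O_j(\tau)=\frac1N\int_0^\tau\mathrm{Op}_j\big(\tilde U\,|1\rangle\langle1|\big)\,d\tau',$$

$$G(\tau)=\mathrm{Op}\Big(\prod_ig_{s_i(\tau)}(\gamma)\Big)+\sum_jO_j(\tau).\tag{25}$$

All these operators are positive semidefinite, and $O_j$ has the required support. Since $-i[\sigma_z,\sigma_y]=-2\sigma_x$, Eq. (23) becomes the equation of motion in (4). The positivity of the form obtained from $vF-\mathrm{Tr}\,A\gamma$ gives the inequality in (4).

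Thus Eq. (25) is a path of rate $v$ with the desired endpoints, and the total time is at most $N\alpha+v(N+L)$. Choosing first $\alpha$ small, then $L$ large and $v$ close to $c_S$, and finally $N$ large, we match Eq. (18).

**Result 3.** *The optimal zero-error time for search with an arbitrary marked set is $(c_S+o(1))N$, with or without time-dependent control. The same holds for deciding whether a marked item exists.*

### 4.1. Finding all marked items

The last problem is oracle interrogation: *determine the whole function $f$ with certainty.* About $N/2$ discrete queries suffice if an error is allowed [24], and $N$ are needed otherwise. Here the final Gram matrix must be $I$, so Eq. (8) with $\gamma=I-\sigma_x\tanh\beta$ gives $T\ge c_AN$.

For the upper bound we return to the ladder and use the schedule (20). Let $p(\tau)$ be the distribution of a sum of independent bits $\xi_i$ with means $\mu_i=\sin^2\theta_i$, where $\theta_i=\pi s_i/4$. It starts at level $0$ and ends at $\mathrm{Bin}(N,1/2)$. Its currents are

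$$J_k=\sum_i\dot\mu_i\,p_k^{(i)},$$

where $p^{(i)}$ is the distribution of the sum without $\xi_i$.

If $p_kp_{k+1}=0$, then $J_k=0$. Otherwise put $\rho=p_k/p_{k+1}$ and

$$d_i=\Pr(\xi_i=1\mid\text{sum}=k+1)-\Pr(\xi_i=1\mid\text{sum}=k).$$

We have $\sum_id_i=1$. Also $d_i\ge0$, because a sum of independent bits is log-concave: $(p^{(i)}_k)^2\ge p^{(i)}_{k-1}p^{(i)}_{k+1}$. From

$$1+d_i=p_k^{(i)}\Big(\frac{\mu_i}{p_{k+1}}+\frac{1-\mu_i}{p_k}\Big)$$

we obtain the identity

$$\frac{J_k}{\sqrt{p_kp_{k+1}}}=\sum_i\dot\theta_i(1+d_i)\,\omega(\theta_i),\qquad\omega(\theta)=\frac{2\sqrt\rho\,\tan\theta}{1+\rho\tan^2\theta}.\tag{26}$$

The function $\omega$ is unimodal and at most $1$. The changing angles have spacing and speed $h=\pi/4L$. Dropping the largest term and comparing the rest with an integral gives $\sum_i\dot\theta_i\omega(\theta_i)\le\int_0^{\pi/4}\omega\,d\theta+h$. The terms containing $d_i$ add at most $h$. With $\rho=e^{2\beta}$,

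$$\int_0^{\pi/4}\omega\,d\theta=\int_0^{1/2}\frac{\sqrt\rho\;d\mu}{1-\mu+\mu\rho}=\frac{\beta+\ln\cosh\beta}{2\sinh\beta}\le c_A ,$$

where for $\beta\le0$ the expression is at most $1/2<c_A$.

So Eq. (11) holds with $v=c_A+\pi/2L$, and the total time is $(N+L-1)(c_A+\pi/2L)$. We take $L=\lceil\sqrt N\rceil$.

**Result 4.** *For every $N$, the optimal zero-error time for finding all marked items lies between $c_AN$ and $c_AN+4\sqrt N$, with or without time-dependent control.*

## 5. Conclusion

In this paper we have extended the time-independent Deutsch and Grover Hamiltonians of Ref. [1] to every oracle problem, with drivers that contain no information about the input. Time independence adds no error and arbitrarily little time. We have also found the leading optimal zero-error times for parity, search and interrogation, and the order of the next term for parity. Since $c_S<1/2$, exact search is asymptotically faster than exact parity in continuous time, although it needs twice as many discrete queries.

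These gains have a cost. Unlike the Hamiltonians of Ref. [1], ours use an auxiliary system, and we have not bounded its dimension, the norm of the driver, or the complexity of the initial state and measurement. Our upper bounds also use the sign qubit of Mochon's oracle. Finding small, explicit drivers that reach the same times remains open.
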